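\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[height=22cm,width=16.5cm,hmarginratio={1:1}]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\C}{\mathbb C}
\newcommand{\pd}{\partial}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ff}{\mathfrak f}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sw}{\mathsf w}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\newtheorem{dummy}{}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{theorem}[dummy]{Theorem}
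\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{remark}[dummy]{Remark}

\begin{document}
\title{W-constraints for topological recursion and their solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Zhang proved Virasoro constraints for the descendent generating series of the topological recursion (TR), under a condition on the poles of $y$. We extend them to constraints for the whole algebra $W(\mathfrak{gl}_r)$, $r=\deg x$. These hold for every admissible compact spectral curve with meromorphic $x$ and $y$, with critical points of any order, and also for the non-perturbative series. We then solve the constraints. If $x$ and $y$ generate the function field and $y$ is finite at the critical points, the solutions are freely parametrized by a power series in $\fg+\delta$ variables, where $\fg$ is the genus and $\delta$ measures the singularities of the plane model. When $\delta=0$, and only then, every solution is a non-perturbative TR series with an arbitrary power series in place of the theta function.
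\end{abstract}

\maketitle
\setcounter{section}{-1}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The topological recursion of Eynard--Orantin~\cite{EO07} attaches multi-differentials $\omega_{g,n}$ to a spectral curve $(\Sigma,x,y)$. Their expansion coefficients at the poles of $x$ are the TR descendents of~\cite{GJZ23}, which in many examples are enumerative invariants. Guo and Zhang~\cite[Theorems 1 and 2]{GZ25} considered meromorphic $x,y$ with simple critical points. They showed that the descendent generating series $Z$ and its non-perturbative completion are annihilated by a Virasoro operator $\cL_m$ whenever all poles of $x^{m+1}y$ are poles of $x$. In this paper we find the higher constraints on $Z$, remove the condition on the poles, and determine to what extent the constraints characterize $Z$.

At the critical points, the relation between TR and W-algebras is well understood; see Borot--Bouchard--Chidambaram--Creutzig--Noshchenko~\cite{BBCCN24}, Borot--Kramer--Sch\"uler~\cite{BKS24} and Borot--Bouchard--Datta~\cite{BBD26}. At the poles of $x$, equivalences between constraints and TR have been obtained for particular curves. Examples are the Airy curve~\cite{Zhou13}, dessins d'enfants~\cite{KZ15}, the $A_N$-singularity~\cite{BM13,Mil16}, negative $r$-spin theory~\cite{CGG22} and Whittaker vectors~\cite{BCU24}. Borot, Chidambaram and Umer remark in~\cite{BCU24} that there is no general theory for deriving such constraints from TR. Our results give one for meromorphic curves, together with a converse.

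\subsection{Topological recursion}
Let $\Sigma$ be a compact connected Riemann surface of genus $\fg$ with a symplectic basis $\{\mathfrak A_a,\mathfrak B_a\}$ of cycles, and let $B$ be its $\mathfrak A$-normalized Bergman kernel. Let $x,y$ be meromorphic functions on $\Sigma$, with $x$ of degree $r\geq1$. The poles $b_i$ of $x$ are the \emph{boundaries}. Near $b_i$ we fix $\lambda_i$ with $x=\lambda_i^{r_i}$, so that $\sum_ir_i=r$. Put $\Sigma^\circ=\Sigma\setminus\{b_i\}$.

For $\beta\in\Sigma^\circ$, let $r_\beta$ be the ramification index of $x$ at $\beta$, and let
$$
\sigma_\beta=\max(0,-\ord_\beta y)/r_\beta .
$$
For $x$ close to $x(\beta)$, let $\ff_\beta(x)$ be the set of the $r_\beta$ preimages of $x$ close to $\beta$. We call $\beta$ \emph{critical} if $r_\beta\geq2$.

\begin{definition}
The curve $(\Sigma,x,y)$ is \emph{admissible} if each critical point $\beta$ is of one of the following types.
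\begin{enumerate}
\item[(a)] $y$ is holomorphic at $\beta$ and $dy(\beta)\neq0$. We then put $s_\beta=r_\beta+1$.
\item[(b)] $y$ has a pole of order $r_\beta-s_\beta$, where $1\leq s_\beta<r_\beta$ and $r_\beta\equiv\pm1\bmod s_\beta$.
\item[(c)] $y$ has a pole of order greater than $r_\beta$.
\end{enumerate}
\end{definition}

All curves below are admissible. In~\cite{GZ25}, every critical point is of type (a) with $r_\beta=2$.

Set $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=B$. For a finite set $S\subset\Sigma$ and further points $z_{[n]}=(z_1,\dots,z_n)$, called \emph{spectators}, define
\begin{equation}\label{eq:E}
\cE_{g,n}(S;z_{[n]})=\frac1{\prod_{w\in S}dx(w)}\sum\prod_\nu\omega_{g_\nu,|S_\nu|+|N_\nu|}(S_\nu,z_{N_\nu}).
\end{equation}
The sum runs over partitions of $S$ into non-empty blocks $S_\nu$, decompositions $[n]=\bigsqcup_\nu N_\nu$ into possibly empty parts, and $g_\nu\geq0$ with $\sum_\nu(g_\nu+|S_\nu|-1)=g$. Let $\cE'_{g,n}$ be the sum of the terms that contain no factor $\omega_{0,1}$. For $2g+n\geq2$ the recursion, in the form of Bouchard--Eynard~\cite{BE13}, reads
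$$
\omega_{g,n+1}(z_0,z_{[n]})=-\sum_\beta\Res_{z=\beta}\ \sum_{\emptyset\neq S\subset\ff_\beta(x(z))\setminus\{z\}}
\frac{\int_\beta^zB(z_0,\cdot)}{\prod_{w\in S}(y(w)-y(z))}\,\cE'_{g,n}(S\cup\{z\};z_{[n]})\,dx(z),
$$
where $\beta$ runs over the critical points of types (a) and (b). For $r_\beta=2$ this is the recursion of~\cite{EO07}.

We use variables $p^i_k=\hbar q^i_k$, $k\geq1$. For a $1$-form $\eta$ meromorphic near the boundaries, put
$$
\widehat\eta=\sum_{i,k}\frac{q^i_k}{k}\Res_{b_i}\lambda_i^k\,\eta .
$$
This discards the polar part of $\eta$ and replaces $d\lambda_i^{-k}$ by $q^i_k$. Applying it in every variable, we define
$$
Z=\exp\Big(\sum_{g\geq0,\,n\geq1}\frac{\hbar^{2g-2+n}}{n!}\,\widehat\omega_{g,n}\Big)
\ \in\ \cF:=e^{\widehat\omega_{0,1}/\hbar}\,\C[[{\bf q}]][[\hbar]].
$$
Up to a factor independent of ${\bf p}$, this is the series $Z({\bf p};\hbar)$ of~\cite{GZ25}.

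\subsection{Descendent W-constraints for topological recursion}
Let $\sum_{k\geq0}v^i_k\lambda_i^{k-1}d\lambda_i$ be the polar part of $y\,dx$ at $b_i$. Put $p^i_0=0$ and $\tilde p^i_k=p^i_k-v^i_k$. For large $x$, label the preimages $z_j(x)$, $j=1,\dots,r$, by pairs $j=(i,\zeta)$ with $\zeta^{r_i}=1$, so that $\lambda_i(z_j)=\zeta x^{1/r_i}$. The current of the sheet $j=(i,\zeta)$ is
$$
J_j(x)=-\frac1{r_ix}\Big(\sum_{k\geq0}\tilde p^i_k\lambda^k+\hbar^2\sum_{k\geq1}k\lambda^{-k}\frac{\pd}{\pd p^i_k}\Big)\Big|_{\lambda=\zeta x^{1/r_i}} .
$$
For distinct sheets $j=(i,\zeta)$ and $l=(i',\zeta')$, let $\gamma_{jl}=\zeta\zeta'/\big(r_i^2(\zeta-\zeta')^2x^2\big)$ if $i=i'$, and $\gamma_{jl}=0$ otherwise. For $1\leq k\leq r$, set
\begin{equation}\label{eq:W}
W^k(x)=\sum_{S\subset[r],\ |S|=k}\ \sum_{\pi}\ \prod_{\{j,l\}\in\pi}\hbar^2\gamma_{jl}\ \no{\prod_{j\in S\text{ not in }\pi}J_j(x)} .
\end{equation}
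Here $\pi$ runs over the sets of disjoint pairs in $S$, and normal ordering puts derivatives on the right. Only integer powers of $x$ occur, and each coefficient acts on $\cF$. These are the generating fields of $W(\mathfrak{gl}_r)$ at the self-dual level, in a twisted Fock module~\cite{BM13,BBCCN24}.

The classical counterpart of $W^k(x)$ is the rational function $e_k(x)$, the $k$-th elementary symmetric function of the values $y_j=y(z_j(x))$. To account for the poles of $y$ in $\Sigma^\circ$, we put
\begin{equation}\label{eq:D}
D_k(x)=\prod_{a\in\C}(x-a)^{d_k(a)},\qquad
d_k(a)=\max\Big(\sum_{\beta\in T}\lceil(i_\beta-1)\sigma_\beta\rceil+\sum_{\beta\notin T}\lfloor i_\beta\sigma_\beta\rfloor\Big).
\end{equation}
Here $\beta$ runs over $x^{-1}(a)$. The maximum is over integers $0\leq i_\beta\leq r_\beta$ with sum $k$ and non-empty sets $T\subset\{\beta:i_\beta\geq1\}$. We always have $D_1=1$.

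The formula simplifies if $y$ is finite at all critical points. List the integers $\sigma_\beta$ over $a$, each repeated $r_\beta$ times, as $\sigma_1(a)\geq\dots\geq\sigma_r(a)$. Then
\begin{equation}\label{eq:dsimple}
d_k(a)=\sigma_1(a)+\dots+\sigma_{k-1}(a).
\end{equation}

For a series $X(x)$ and a rational function $\varphi$, expanded at $x=\infty$, we write $X[\varphi]$ for the coefficient of $x^{-1}$ in $\varphi X$. The \emph{W-constraints} are the operators
$$
\cW^k_\varphi=(W^k-e_k)[D_k\varphi],\qquad 1\leq k\leq r,\quad\varphi\in\C[x].
$$

\begin{maintheorem}\label{thm:1}
For every admissible spectral curve, $\cW^k_\varphi Z=0$ for all $1\leq k\leq r$ and all $\varphi\in\C[x]$.
\end{maintheorem}

In \S\ref{sec:NP} we attach a series $Z_\Theta\in\cF$ to every $\Theta\in\C[[w_1,\dots,w_\fg]][[\hbar]]$. It is the non-perturbative series of~\cite{EM11,GJZ23,GZ25} with $\Theta$ in place of the theta function, and $Z_1=Z$.

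\begin{maintheorem}\label{thm:2}
The W-constraints annihilate every $Z_\Theta$, and also the non-perturbative series $Z^{\rm NP}_{\mu,\nu}$ of~\cite{GZ25}.
\end{maintheorem}

Theorems 1 and 2 of~\cite{GZ25} follow from the cases $k\leq2$; see Corollary~\ref{cor:vir}.

\begin{remark}
The sums of~\eqref{eq:E} over a whole fiber of $x$ are known to be rational in $x$ with controlled poles. This is due to Bouchard--Eynard~\cite{BE13,BE17} and Eynard--Garcia-Failde--Marchal--Orantin~\cite{EGMO24}, under their respective hypotheses, and the last paper also treats the non-perturbative case. The proofs of Theorems~\ref{thm:1} and~\ref{thm:2} follow this idea. They add the bound~\eqref{eq:D}, valid on arbitrary fibers, and the passage to operators. The form of this bound is what makes the following converse possible.
\end{remark}

\subsection{Solutions of the W-constraints}
Let $\cS\subset\cF$ be the space of series annihilated by all $\cW^k_\varphi$. Suppose that $x$ and $y$ generate the field of meromorphic functions on $\Sigma$. Put
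$$
f_k=D_k(x)\sum_{l=0}^{k-1}(-y)^le_{k-1-l}(x),\qquad R=\bigoplus_{k=1}^r\C[x]f_k,\qquad\delta=\dim\cO(\Sigma^\circ)/R,
$$
where $e_0=1$ and $\cO(\Sigma^\circ)$ is the ring of meromorphic functions with poles only at the boundaries. Lemma~\ref{lem:R} shows that $R\subset\cO(\Sigma^\circ)$ and $\delta<\infty$. If $y$ has no pole in $\Sigma^\circ$, then $R=\C[x,y]$ and $\delta$ is the total delta invariant of the affine plane curve.

A \emph{gap set} is a set $G$ of pairs $(i,k)$, $k\geq1$, such that the monomials $\lambda_i^k$, $(i,k)\in G$, form a basis of $\bigoplus_i\lambda_i\C[\lambda_i]$ modulo the principal parts of elements of $R$. Let $\cF_G$ be the image of $\cF$ when all variables outside $G$ are set to zero.

\begin{maintheorem}\label{thm:3}
Suppose that $x$ and $y$ generate the function field of $\Sigma$, and let $G$ be a gap set.
\begin{enumerate}
\item[(i)] $G$ has $\fg+\delta$ elements, and the restriction map $\cS\to\cF_G$ is injective.
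\item[(ii)] If $\delta=0$, then $\Theta\mapsto Z_\Theta$ is an isomorphism $\C[[w_1,\dots,w_\fg]][[\hbar]]\to\cS$. In particular, if $\fg=\delta=0$, then $Z$ is the only solution up to a factor in $\C[[\hbar]]$.
\item[(iii)] If $y$ is finite at all critical points, then $\cS\to\cF_G$ is bijective. In this case the series $Z_\Theta$ exhaust $\cS$ if and only if $\delta=0$.
\end{enumerate}
\end{maintheorem}

No convergence or analytic continuation is assumed of the elements of $\cS$. The finiteness hypothesis in (iii) holds for all curves considered in~\cite{GZ25}.

\begin{remark}
For the Virasoro constraints of the Hermitian and Kontsevich matrix models, Alexandrov, Mironov, Morozov and Putrov found that solutions depend on an arbitrary function of finitely many times~\cite{AMM05,AMMP09}. Theorem~\ref{thm:3} extends this picture to all ranks. The order-by-order construction of solutions is that of Kontsevich--Soibelman~\cite{KS18}, with free initial data as for the partial Airy ideals of~\cite{BBD26}. The main work in (iii) is to prove that our constraints are integrable. We do not prove (iii) when $y$ has a pole at a critical point, and we do not treat logarithmic $x$ or $y$.
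\end{remark}

\subsection{Outline of the paper}
Section~\ref{sec:diff} bounds the poles of the fiber sums of TR-differentials. Theorems~\ref{thm:1} and~\ref{thm:2} are deduced in \S\ref{sec:des} and \S\ref{sec:NP}. Parts (i) and (ii) of Theorem~\ref{thm:3} are proved in \S\ref{sec:sol}, and part (iii) in \S\ref{sec:int}. Section~\ref{sec:ex} contains examples.

\section{W-constraints for TR-differentials}\label{sec:diff}
In this section we recall the loop equations at one point of $\Sigma^\circ$, and then combine them over a fiber of $x$.

\subsection{Local loop equations}
For $\beta\in\Sigma^\circ$ and $0\leq i\leq r_\beta$, put
$$
\cE^{\beta,i}_{g,n}(x;z_{[n]})=\sum_{S\subset\ff_\beta(x),\ |S|=i}\cE_{g,n}(S;z_{[n]}).
$$
This is a single-valued meromorphic function of $x$ near $a=x(\beta)$. We use the following result of~\cite{BBCCN24}, in the form given in~\cite[\S2]{BBCKS23}. For simple critical points of type (a), it consists of the linear and quadratic loop equations~\cite{BEO15}.

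\begin{theorem}[\cite{BBCCN24,BBCKS23}]\label{thm:loop}
For $2g-2+n>0$, the differential $\omega_{g,n}$ is symmetric, has no residues, and has poles only at the critical points of types {\rm(a)} and {\rm(b)}. At such a point $\beta$, for $1\leq i\leq r_\beta$ and $2g+n\geq2$,
$$
\cE^{\beta,i}_{g,n}(x;z_{[n]})=O\big((x-a)^{\lfloor s_\beta(i-1)/r_\beta\rfloor+1-i}\big).
$$
\end{theorem}

\begin{lemma}\label{lem:local}
Let $\beta\in\Sigma^\circ$ and $1\leq i\leq r_\beta$. Suppose that the spectators are non-critical and different from $\beta$. The pole of $\cE^{\beta,i}_{g,n}$ at $x=a$ has order at most $\lfloor i\sigma_\beta\rfloor$ if $(g,n)=(0,0)$, and at most $\lceil(i-1)\sigma_\beta\rceil$ otherwise.
\end{lemma}

\begin{proof}
The function $\cE^{\beta,i}_{0,0}$ is a sum of products of $i$ values of $y$. It is therefore $O(|x-a|^{-i\sigma_\beta})$, and the order of its pole is an integer. For types (a) and (b) with $2g+n\geq2$, the claim restates Theorem~\ref{thm:loop}.

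In the remaining cases, $(g,n)=(0,1)$, or $r_\beta=1$, or $\beta$ is of type (c). Every factor in~\eqref{eq:E} is then $\omega_{0,1}$, or $B(w,w')$ with $w,w'\in S$, or holomorphic at $\beta$. In a given term, let $m\geq1$ be the number of points of $S$ that do not lie in a factor $\omega_{0,1}$. The term is $O(|x-a|^{-c})$, where
$$
c=(i-1)\sigma_\beta+1-1/r_\beta\quad\text{if }m=1,\qquad c=(i-m)\sigma_\beta+m\quad\text{if }m\geq2 .
$$
The case $m\geq2$ occurs only for type (c), where $\sigma_\beta>1$. Hence $c<(i-1)\sigma_\beta+1$ in all cases. An integer with this bound is at most $\lceil(i-1)\sigma_\beta\rceil$.
\end{proof}

\subsection{Global loop equations}
Put
$$
\cE^k_{g,n}(x;z_{[n]})=\sum_{S\subset\{z_1(x),\dots,z_r(x)\},\ |S|=k}\cE_{g,n}(S;z_{[n]}),
$$
the sum over the $k$-element subsets of the fiber over $x$. It is single-valued in $x$, and $\cE^k_{0,0}=e_k$.

\begin{proposition}\label{prop:global}
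Let $(g,n)\neq(0,0)$, and let the spectators be non-critical points of $\Sigma^\circ$. Then $D_k(x)\,\cE^k_{g,n}(x;z_{[n]})$ is holomorphic at every $a\in\C$ whose fiber contains no spectator.
\end{proposition}

\begin{proof}
Fix integers $i_\beta$, $\beta\in x^{-1}(a)$, with sum $k$. Give each $\beta$ its own variable $x_\beta$ in a small disc $\Delta$ around $a$, and consider
$$
\sum_{S_\beta\subset\ff_\beta(x_\beta),\ |S_\beta|=i_\beta}\cE_{g,n}\Big(\bigsqcup_\beta S_\beta;z_{[n]}\Big).
$$
We recover $\cE^k_{g,n}$ by setting all $x_\beta=x$ and summing over $(i_\beta)$.

Call $\beta$ \emph{classical} in a term of~\eqref{eq:E} if every point of $S_\beta$ lies in a factor $\omega_{0,1}$. Since $(g,n)\neq(0,0)$, the set $T$ of non-classical points is non-empty in each term. The terms with a given $T$ add up to
$$
\Gamma_T\big((x_\beta)_{\beta\in T}\big)\prod_{\beta\notin T}\cE^{\beta,i_\beta}_{0,0}(x_\beta).
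$$
The function $\Gamma_T$ is holomorphic on $(\Delta\setminus\{a\})^T$, because points near different $\beta$ never meet.

Fix $\beta\in T$ and all variables except $x_\beta$. Group the terms of $\Gamma_T$ by the subsets $S_{\beta'}$, $\beta'\neq\beta$, and by the collection of factors that do not involve $S_\beta$. These data determine which points $\beta'\neq\beta$ are classical. Each group therefore sums to a coefficient independent of $x_\beta$ times a complete expression $\cE^{\beta,i_\beta}_{g',n'}$. Its spectators are some of the original ones together with some points of the other $S_{\beta'}$. We have $(g',n')\neq(0,0)$ because $\beta\in T$.

By Lemma~\ref{lem:local}, the exponents of $x_\beta-a$ in the Laurent series of $\Gamma_T$ are at least $-\lceil(i_\beta-1)\sigma_\beta\rceil$. This holds for each $\beta\in T$. Setting all $x_\beta=x$ and using Lemma~\ref{lem:local} for the points outside $T$, we obtain a pole of order at most $d_k(a)$.
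\end{proof}

\section{Descendent W-constraints for topological recursion}\label{sec:des}
In this section we prove Theorem~\ref{thm:1} and recover the Virasoro constraints from it.

\subsection{TR descendent W-constraints}
Let $\widehat\cE^k_{g,n}(x)$ be the result of applying $\eta\mapsto\widehat\eta$ to all spectators, with $x$ fixed.

\begin{lemma}\label{lem:wick}
As expansions at $x=\infty$,
$$
Z^{-1}\,W^k(x)Z=\sum_{g,n\geq0}\frac{\hbar^{2g+n}}{n!}\,\widehat\cE^k_{g,n}(x).
$$
\end{lemma}

\begin{proof}
Write $J_j=J_j^++J_j^-$, where
$$
J_j^+dx=\sum_{k\geq0}v^i_k\lambda^{k-1}d\lambda-\hbar\sum_{k\geq1}q^i_k\lambda^{k-1}d\lambda,\qquad
J_j^-dx=\hbar\sum_{k\geq1}d\lambda^{-k}\frac{\pd}{\pd q^i_k}.
$$
By the Leibniz rule, the contribution of $S$ in~\eqref{eq:W} to $Z^{-1}W^kZ$ is a sum over partitions of $S$ of products over blocks. A block $A$ contributes $(\prod_{j\in A}J_j^-)\log Z$. To this we must add $J_j^+$ if $A=\{j\}$, and $\hbar^2\gamma_{jl}$ if $A=\{j,l\}$.

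The operator $J_j^-$ turns one hatted variable back into the point $z_j(x)$, and gives the regular part of the expansion there. The added terms supply exactly the singular parts. The first sum in $J_j^+dx$ is the polar part of $\omega_{0,1}$. The second is $\hbar$ times the hat, in $\lambda'$, of $d\lambda\,d\lambda'/(\lambda-\lambda')^2$. Finally, $\gamma_{jl}\,dx^2$ is the singular part of $B$ evaluated at $(z_j,z_l)$. So the block $A$ contributes
$$
\sum_{g,n\geq0}\frac{\hbar^{2(g+|A|-1)+n}}{n!}\,\frac{\omega_{g,|A|+n}\big((z_j(x))_{j\in A},\cdot\big)}{dx^{|A|}},
$$
with the hat applied to the last $n$ variables. Multiplying over the blocks gives~\eqref{eq:E}.
\end{proof}

\begin{theorem}[=Theorem~\ref{thm:1}]
The series $D_k(x)\big(W^k(x)-e_k(x)\big)Z$ contains no negative power of $x$. Equivalently, $\cW^k_\varphi Z=0$ for all $\varphi\in\C[x]$.
\end{theorem}

\begin{proof}
Let $(g,n)\neq(0,0)$. The coefficient of a ${\bf q}$-monomial in $\widehat\cE^k_{g,n}(x)$ is an integral of $\cE^k_{g,n}(x;z_{[n]})$, times powers of the $\lambda_i$, over circles $|x(z)|=L$ around the boundaries. Here $L$ is any sufficiently large number exceeding $|x|$. By Proposition~\ref{prop:global}, $D_k$ times this coefficient is holomorphic for $|x|<L$. As $L$ is arbitrary, it is entire, and its expansion at $\infty$ has no negative powers. The term $(g,n)=(0,0)$ of Lemma~\ref{lem:wick} is $e_k$, and the claim follows.
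\end{proof}

\subsection{The Virasoro constraints}
Put
$$
T(x)=\frac12\sum_j\no{J_j(x)^2}+\frac{\hbar^2}{x^2}\sum_i\frac{r_i^2-1}{24r_i},\qquad
\cL_\varphi=\frac1{\hbar^2}\Big(T-\frac12\sum_jy_j^2\Big)[\varphi].
$$

\begin{corollary}\label{cor:vir}
Let $\varphi$ be a polynomial such that $\varphi(x)y$ is holomorphic on $\Sigma^\circ$. Then $\cL_\varphi$ annihilates every solution $Z'$ of the W-constraints. For $\varphi=x^{m+1}$, it is the operator $\cL_m$ of~\cite[Theorem 1]{GZ25}.
\end{corollary}

\begin{proof}
The identity $\sum_{\zeta^{r_i}=1,\,\zeta\neq1}\zeta/(1-\zeta)^2=-(r_i^2-1)/12$ gives $T=\frac12\no{W^1W^1}-W^2$, where $W^2=0$ if $r=1$. Write $W^1-e_1=X_++X_-$, separating non-negative and negative powers of $x$. Then $X_+$ consists of multiplication operators, $X_-$ consists of derivatives and constants, and $X_-Z'=0$. Hence
$$
\Big(T-\frac12\sum_jy_j^2\Big)Z'=e_1X_+Z'+\frac12X_+^2Z'-(W^2-e_2)Z'.
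$$
The function $\varphi e_1$ is a polynomial. Moreover $D_2$ divides $\varphi$, since $d_2(a)\leq\max_{x(\beta)=a}\lceil\sigma_\beta\rceil$. After multiplication by $\varphi$, the right-hand side thus has no negative powers.

Now put $a^i_k=\hbar^2k\,\pd/\pd p^i_k$ for $k>0$ and $a^i_{-k}=\tilde p^i_k$ for $k\geq0$. Then
$$
\cL_{x^{m+1}}=\sum_i\frac1{2r_i\hbar^2}\sum_{k+l=r_im}\no{a^i_ka^i_l}+\delta_{m,0}\sum_i\frac{r_i^2-1}{24r_i}-\frac1{2\hbar^2}\sum_{\beta\in\Sigma^\circ}\Res_\beta x^{m+1}y^2dx,
$$
which is $\cL_m$.
\end{proof}

\section{W-constraints for non-perturbative topological recursion}\label{sec:NP}

\subsection{Non-perturbative generating series}
Let $\omega^{(m)}_{g,n}$, $n\geq1$, be the tensor obtained by integrating the last $m$ variables of $\omega_{g,n+m}$ over $\mathfrak B$-cycles. Neither $B$ nor the stable differentials have residues, so it does not depend on the representatives of the cycles. In particular $\omega^{(1)}_{0,1}=2\pi{\bf i}\,(du_1,\dots,du_\fg)$, where the $du_a$ are the normalized holomorphic differentials. For variables $\xi=(\xi_1,\dots,\xi_\fg)$, set
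$$
\cZ(\xi)=\exp\Big(\sum_{g,m\geq0,\ n\geq1}\frac{\hbar^{2g-2+n+m}}{n!\,m!}\,\widehat\omega^{(m)}_{g,n}\cdot\xi^{\otimes m}\Big).
$$
After removing the factor $e^{\widehat\omega_{0,1}/\hbar}$, the coefficient of each monomial in ${\bf q}$ and $\hbar$ is a polynomial in $\xi$. With $\nabla_w=(2\pi{\bf i})^{-1}\pd_w$, we may therefore define
$$
Z_\Theta=\cZ(\nabla_w)\,\Theta(w)\big|_{w=0},\qquad\Theta\in\C[[w]][[\hbar]].
$$
Write $\widehat u_a=\widehat{du_a}$ and $\Theta_0=\Theta|_{\hbar=0}$. Then
\begin{equation}\label{eq:lead}
Z_\Theta=e^{\widehat\omega_{0,1}/\hbar+\widehat\omega_{0,2}/2}\big(\Theta_0(\widehat u_1,\dots,\widehat u_\fg)+O(\hbar)\big).
\end{equation}
In the definition of $Z^{\rm NP}_{\mu,\nu}$ in~\cite[\S4.1]{GZ25}, the terms independent of ${\bf p}$ can be applied to the theta function first. Thus $Z^{\rm NP}_{\mu,\nu}$ is $\cZ(\nabla_w)$ applied to a function of $w$ and $\hbar$ alone.

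\subsection{Non-perturbative TR W-constraints}

\begin{theorem}[=Theorem~\ref{thm:2}]
We have $\cW^k_\varphi\cZ(\xi)=0$. Hence $\cW^k_\varphi Z_\Theta=0$ and $\cW^k_\varphi Z^{\rm NP}_{\mu,\nu}=0$.
\end{theorem}

\begin{proof}
The computation of Lemma~\ref{lem:wick}, with $\log\cZ$ in place of $\log Z$, gives
$$
\cZ^{-1}W^k(x)\cZ=\sum_{g,n,m\geq0}\frac{\hbar^{2g+n+m}}{n!\,m!}\,\widehat\cE^{k,(m)}_{g,n}(x)\cdot\xi^{\otimes m}.
$$
Here $\cE^{k,(m)}_{g,n}$ is obtained from $\cE^k_{g,n+m}$ by replacing, in each factor of~\eqref{eq:E}, the last $m$ spectators by $\mathfrak B$-periods. Every factor contains a point of the fiber, so only the $\omega^{(m')}_{g',n'}$ with $n'\geq1$ occur.

Given $a\in\C$, choose representatives of the $\mathfrak B$-cycles in $\Sigma^\circ$ that avoid the critical points and the preimage of a small disc around $a$. On that disc, $\widehat\cE^{k,(m)}_{g,n}$ is an integral of $\cE^k_{g,n+m}$ over these cycles and over circles around the boundaries. By Proposition~\ref{prop:global}, $D_k\widehat\cE^{k,(m)}_{g,n}$ is holomorphic at $a$ unless $(g,n,m)=(0,0,0)$. It is therefore entire. The excluded term is $e_k$, so $\cW^k_\varphi\cZ(\xi)=0$. Since $\cW^k_\varphi$ does not involve $\xi$ or $w$, we may substitute $\xi=\nabla_w$.
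\end{proof}

\section{Solutions of the W-constraints}\label{sec:sol}
From now on, $x$ and $y$ generate the function field. We compute the leading terms of the constraints and deduce parts (i) and (ii) of Theorem~\ref{thm:3}.

\subsection{The module $R$}
On the sheet $j$, the function $f_k$ equals $D_k$ times the $(k-1)$-th elementary symmetric function of the $y_l$, $l\neq j$. We denote this symmetric function by $e_{k-1}(y_{\hat\jmath})$, and recall that
\begin{equation}\label{eq:vdm}
\det\big(e_{k-1}(y_{\hat\jmath})\big)_{j,k}=\pm\prod_{j<l}(y_j-y_l).
\end{equation}

\begin{lemma}\label{lem:R}
The module $R$ is contained in $\cO(\Sigma^\circ)$, and its codimension is given by
\begin{equation}\label{eq:delta}
2\delta=\sum_{a\in\C}\Big(2\sum_{k=1}^rd_k(a)+\ord_a\prod_{j<l}(y_j-y_l)^2-\sum_{x(\beta)=a}(r_\beta-1)\Big).
\end{equation}
Suppose that $y$ is finite at all critical points. Then $\delta=0$ if and only if $y$ separates any two points of $\Sigma^\circ$ in the same fiber. This means that the values of $y$ in $\mathbb P^1$ differ, or that both points are poles and the leading terms of $y$, in powers of $x-a$, differ.
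\end{lemma}

\begin{proof}
Suppose that $z_j$ is near $\beta$. Then $e_{k-1}(y_{\hat\jmath})$ is a sum, over $(i_{\beta'})$ with sum $k$ and $i_\beta\geq1$, of products of $i_\beta-1$ values of $y$ near $\beta$ with $\prod_{\beta'\neq\beta}\cE^{\beta',i_{\beta'}}_{0,0}$. Taking $T=\{\beta\}$ in~\eqref{eq:D} shows that $f_k$ is bounded near $\beta$. So $R\subset\cO(\Sigma^\circ)$.

The $y_j$ are pairwise distinct functions, so $R$ has rank $r$ over $\C[x]$ by~\eqref{eq:vdm}. Its discriminant is $\prod_kD_k^2\prod_{j<l}(y_j-y_l)^2$. The discriminant of $\cO(\Sigma^\circ)$ vanishes at $a$ to order $\sum_\beta(r_\beta-1)$. The quotient of the two is the square of the determinant of the inclusion, and that determinant has degree $\delta$. This gives~\eqref{eq:delta}.

In the last statement, order the sheets over $a$ as in~\eqref{eq:dsimple}. Then $\sum_kd_k(a)=\sum_{j<l}\sigma_j(a)$. The first two terms in~\eqref{eq:delta} thus add up to $2\sum_{j<l}\big(\sigma_j(a)+\ord_a(y_j-y_l)\big)$. A pair of sheets at the same critical point $\beta$ has $\sigma_j(a)=0$ and $\ord_a(y_j-y_l)=1/r_\beta$, so these pairs cancel the third term. A pair at different points contributes a non-negative amount, which vanishes exactly when $y$ separates the points.
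\end{proof}

Let $\cP$ be the span of the vector fields $\pd/\pd q^i_k$. If $f\in\cO(\Sigma^\circ)$ has the expansion $\sum_kf^i_k\lambda_i^k$ at $b_i$, put
$$
\pd_f=\sum_i\sum_{k\geq1}kf^i_k\frac{\pd}{\pd q^i_k}\in\cP .
$$
This records the principal parts of $f$. The map $f\mapsto\pd_f$ has kernel $\C$ and cokernel $H^1(\Sigma,\cO)$, of dimension $\fg$. Since $f_1=1$ lies in $R$, the subspace $\pd_R$ has codimension $\fg+\delta$ in $\cP$. Hence $|G|=\fg+\delta$.

Choose a basis $\{f^{(\alpha)}\}$ of a complement of $\C$ in $R$. The $\pd_{f^{(\alpha)}}$ and the $\pd/\pd q^i_k$, $(i,k)\in G$, form a basis of $\cP$. Let $s_\alpha$ and $t_1,\dots,t_{\fg+\delta}$ be the dual linear forms. As $\C[[{\bf q}]]$ is the dual of $\Sym\cP$, we have $\C[[{\bf q}]]=\C[[{\bf s},{\bf t}]]$. Setting the variables outside $G$ to zero amounts to setting ${\bf s}=0$.

By the residue theorem, $\pd_f\widehat u_a=\sum_i\Res_{b_i}f\,du_a=0$ for $f\in R$. The $\widehat u_a$ are linearly independent, since the $du_a$ are. So they span a $\fg$-dimensional subspace of the span of the $t$'s, which is the whole span exactly when $\delta=0$.

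\subsection{Uniqueness}
Conjugation by $e^{\widehat\omega_{0,1}/\hbar}$ identifies $\cF$ with $\C[[{\bf q}]][[\hbar]]$. It turns the currents into
\begin{equation}\label{eq:fock}
J_j=y_j+\hbar\,\fh_j,\qquad\fh_j=-\frac1{r_ix}\sum_{k\geq1}\Big(q^i_k\lambda^k+k\lambda^{-k}\frac{\pd}{\pd q^i_k}\Big)\Big|_{\lambda=\zeta x^{1/r_i}} .
\end{equation}
Write the elements of $\cF$ as $e^{\widehat\omega_{0,1}/\hbar+\widehat\omega_{0,2}/2}\,\Psi$. For $f=\sum_k\varphi_k(x)f_k\in R$, let $H_f$ be the operator by which $-\hbar^{-1}\sum_k\cW^k_{\varphi_k}$ acts on $\Psi$.

\begin{lemma}\label{lem:linear}
We have $H_f=\pd_f+O(\hbar)$ and $H_1=0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:fock}, $W^k-e_k=\hbar\sum_je_{k-1}(y_{\hat\jmath})\,\fh_j+O(\hbar^2)$. Before conjugation by $e^{\widehat\omega_{0,2}/2}$, the leading term of $H_f$ is therefore the coefficient of $x^{-1}$ in $-\sum_jf(z_j)\,\fh_j$. This is $\pd_f$ plus a multiplication operator, and it keeps this form after conjugation. The multiplication operator then vanishes, because $Z$ is a solution with $\Psi=1+O(\hbar)$. Finally, $W^1-e_1=\hbar\sum_j\fh_j$ has no term $x^{-1}$, so $H_1=0$.
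\end{proof}

The W-constraints are thus equivalent to the system
\begin{equation}\label{eq:system}
H_\alpha\Psi=0\ \text{ for all }\alpha,\qquad H_\alpha:=H_{f^{(\alpha)}}=\frac{\pd}{\pd s_\alpha}+O(\hbar).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:3}, parts {\rm(i)} and {\rm(ii)}]
By~\eqref{eq:system}, the term of lowest order in $\hbar$ of a non-zero solution $\Psi$ is a non-zero series in ${\bf t}$ alone. It survives the restriction to ${\bf s}=0$. This proves (i).

The map $\Theta\mapsto Z_\Theta$ is $\C[[\hbar]]$-linear. It takes values in $\cS$ by Theorem~\ref{thm:2}, and it is injective by~\eqref{eq:lead}. Suppose that $\delta=0$. The $\hbar^0$-term of any solution $\Psi$ is then $\Theta_0(\widehat u)$ for some $\Theta_0\in\C[[w]]$. Subtract $Z_{\Theta_0}$ from the solution, divide by $\hbar$, and repeat. We obtain $\Theta=\sum_m\hbar^m\Theta_m$ such that the solution is $Z_\Theta$. This proves (ii).
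\end{proof}

\section{Integrability of the W-constraints}\label{sec:int}
In this section $y$ is finite at all critical points. We use~\eqref{eq:dsimple} to define $D_{r+1}$ as well. Then $D_{k+1}e_k$ is a polynomial for $1\leq k\leq r$. Part (iii) of Theorem~\ref{thm:3} rests on the following statement.

\begin{proposition}\label{prop:int}
For any two W-constraints $U,U'$ we have $[U,U']=\hbar^2K$, where $K$ is an operator on $\cF$ with the following property. For every $N\geq1$, it annihilates each element of $\cF/\hbar^N\cF$ that is annihilated by all W-constraints.
\end{proposition}

We will put $K$ in a normal form that does not depend on the curve, and then test it on free fields. The test vectors are coherent states, as in the free-field construction of irregular vectors~\cite{GT12}.

\subsection{The W-algebra and its modes}
Let $\mathcal H$ be the Heisenberg vertex algebra over $\C[\hbar]$ generated by $\chi_1,\dots,\chi_r$, with $\chi_j(x)\chi_l(x')\sim\hbar^2\delta_{jl}/(x-x')^2$. Let $\sw^k\in\mathcal H$ be the $k$-th elementary symmetric polynomial in the $\chi_j$. It has conformal weight $k$, where $\hbar$ has weight $0$. Fix an order on the elements $\pd^n\sw^k$. Let $V$ be the $\C[\hbar]$-span of the normally ordered monomials in them, with factors written in this order.

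We use the known fact that, for $\hbar=1$, these monomials span a vertex subalgebra, namely $W(\mathfrak{gl}_r)$ at the self-dual level~\cite{FKRW95,AM17}; see also~\cite[\S3]{BBCCN24}. By rescaling, $V[\hbar^{-1}]$ is a vertex algebra. The monomials are linearly independent modulo $\hbar$, since the derivatives of the elementary symmetric polynomials are algebraically independent. Hence $V[\hbar^{-1}]\cap\mathcal H=V$, and $V$ is a vertex algebra. By Wick's theorem $\sA_{(j)}\sB\in\hbar^2\mathcal H$ for $j\geq0$, so
\begin{equation}\label{eq:h2}
\sA_{(j)}\sB\in\hbar^2V\qquad(\sA,\sB\in V,\ j\geq0).
\end{equation}

Consider any partition $r=\sum r_i$ and any series $y^i\in\C((\lambda_i^{-1}))$. They define currents~\eqref{eq:fock} on $M=\C[[{\bf q}]][[\hbar]]$, and we call $M$ a \emph{Fock module}. If the $y^i$ are Laurent polynomials, the currents make $\C[{\bf q},\hbar]$ a twisted $\mathcal H$-module. Its restriction to $V$ is untwisted, and the field $Y(\sw^k,x)$ is $W^k(x)$~\cite{BM13,BBCCN24}.

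Write $\sA[\varphi]=Y(\sA,x)[\varphi]$. Each coefficient of $\sA[\varphi]\Psi$ involves only finitely many coefficients of $\Psi$ and of the $y^i$. These operators, and the identities below, therefore extend to every Fock module.

Let $\Pi\subset\C$ be a non-empty finite set that contains the roots of $D_{r+1}$. Put $\rho(x)=\prod_{a\in\Pi}(x-a)$, and write $(\rho(x)-\rho(x'))/(x-x')=\sum_\nu\mu_\nu(x)\tilde\mu_\nu(x')$ with polynomials $\mu_\nu,\tilde\mu_\nu$. For $\varphi,\psi\in\C[x,\rho^{-1}]$ we have
\begin{align}
(\pd\sA)[\varphi]&=-\sA[\varphi'],\label{eq:I1}\\
\big[\sA[\varphi],\sB[\psi]\big]&=\sum_{j\geq0}(\sA_{(j)}\sB)\big[\varphi^{(j)}\psi/j!\big],\label{eq:I2}\\
(\no{\sA\sB})[\varphi]&=\sum_{n\geq0}\sum_\nu\Big(\sA[\mu_\nu\rho^{-n-1}]\,\sB[\tilde\mu_\nu\rho^n\varphi]+\sB[\tilde\mu_\nu\rho^{-n-1}\varphi]\,\sA[\mu_\nu\rho^n]\Big).\label{eq:I3}
\end{align}
Indeed, the matrix elements of $Y(\sA,x)Y(\sB,x')$ on polynomials are rational, with poles only at $x=0$, $x'=0$ and $x=x'$. Identities~\eqref{eq:I2} and~\eqref{eq:I3} express the residue at $x=x'$ as the difference of integrals over large circles with $|x|\gg|x'|$ and $|x|\ll|x'|$. For~\eqref{eq:I3}, one expands $1/(x-x')$ in powers of $\rho(x')/\rho(x)$ and of its inverse, respectively. The sum over $n$ is finite on each ${\bf q}$-coefficient.

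\subsection{Normal forms}
Let $\kappa=(\kappa_1,\dots,\kappa_r)$, where $\kappa_k$ is a linear form on $\C[x]$ that vanishes on the multiples of $D_{k+1}/D_k$. Such $\kappa$ form a finite-dimensional vector space. A \emph{$\kappa$-vector} is an element $\Psi\in M/\hbar^NM$, for some Fock module $M$ and some $N\geq1$, such that
$$
\sw^k[D_k\varphi]\,\Psi=\kappa_k(\varphi)\,\Psi\qquad(1\leq k\leq r,\ \varphi\in\C[x]).
$$
For our curve, the W-constraints are these equations with $\kappa_k(\varphi)=e_k[D_k\varphi]$.

Define the creation operators $C_{k,a,n}=\sw^k[D_k(x-a)^{-n}]$ for $a\in\Pi$ and $n\geq1$. Fix an order on them, and let $C_I$ denote the ordered monomials. A \emph{word} is a product $\sA_1[\varphi_1]\cdots\sA_m[\varphi_m]$ with homogeneous $\sA_i\in V$ and $\varphi_i\in\C[x,\rho^{-1}]$. Its weight is the sum of the weights of the $\sA_i$.

\begin{lemma}\label{lem:normal}
For every word $\Omega$ there are polynomials $P_I(\hbar,\kappa)$, almost all zero, such that $\Omega\Psi=\sum_IP_I(\hbar,\kappa)\,C_I\Psi$ for all $\kappa$ and all $\kappa$-vectors $\Psi$.
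\end{lemma}

\begin{proof}
We first prove a truncation property. For every $\sA\in V$ and every word $\Omega$ there is an $n_0$, independent of $M$, $N$, $\kappa$ and $\Psi$, such that
\begin{equation}\label{eq:smooth}
\sA[\varphi]\,\Omega\Psi=0\qquad\text{for all }\varphi\in\rho^{n_0}\C[x].
\end{equation}
By~\eqref{eq:I2} and induction on the length of $\Omega$, we may assume that $\Omega$ is empty. We then induct on the weight. The claim holds for the vacuum and for $\sw^k$, and hence for $\pd^n\sw^k$ by~\eqref{eq:I1}. It remains to treat $\no{\sA\sB}$ with $\sA,\sB$ of smaller weight. Apply~\eqref{eq:I3} to $\Psi$, with $\varphi$ divisible by a high power of $\rho$. The terms of the first kind vanish by the claim for $\sB$. Those of the second kind vanish for $n\geq n_0(\sA)$. In the finitely many remaining terms, move $\sB[\,\cdot\,]$ to the right, where it annihilates $\Psi$. The commutators involve the elements $\sB_{(j)}\sA$, which have smaller weight than $\no{\sA\sB}$, and so they annihilate $\Psi$ too.

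We now prove the lemma by induction on the weight of $\Omega$. By~\eqref{eq:smooth}, the sum~\eqref{eq:I3} is finite on any word applied to $\Psi$, with a bound independent of $M$, $N$, $\kappa$ and $\Psi$. Using~\eqref{eq:I1} and~\eqref{eq:I3}, we can thus rewrite $\Omega\Psi$ as a finite combination of words in the operators $\sw^k[\psi]$, applied to $\Psi$. This does not increase the weight.

By partial fractions, each $\sw^k[\psi]$ is a linear combination of creation operators and an operator $\sw^k[D_k\varphi]$ with $\varphi\in\C[x]$. By~\eqref{eq:I2}, permuting the factors of a word changes it by words of strictly smaller weight. So we may move the factors $\sw^k[D_k\varphi]$ to the right, replace them by $\kappa_k(\varphi)$, and put the creation operators in order. No step depends on $M$, $N$ or $\Psi$, and all coefficients are polynomial in $\hbar$ and $\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:int}]
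Let $U=\sw^k[D_k\varphi]-\kappa_k(\varphi)$ and $U'=\sw^l[D_l\psi]-\kappa_l(\psi)$. By~\eqref{eq:h2} and~\eqref{eq:I2}, $[U,U']=\hbar^2K$, where $K$ is a finite sum of words that does not depend on $M$ or $\kappa$. Lemma~\ref{lem:normal} gives $K\Psi=\sum_IP_I(\hbar,\kappa)C_I\Psi$ for all $\kappa$-vectors. It suffices to prove that every $P_I$ is zero.

Take the Fock module in which all $r_i=1$ and $y_1,\dots,y_r$ are rational functions of $x$. We require that their poles lie in $\Pi\cup\{\infty\}$, and that $y_j$ has a pole of order at most $\sigma_j(a)$ at $a\in\Pi$. Let $E_k$ be their elementary symmetric functions. Then $W^k(x)\cdot1$ is the $k$-th elementary symmetric function of the series $y_j-\hbar\sum_nq^j_nx^{n-1}$. Every term of $(W^k-E_k)\cdot1$ contains at most $k-1$ of the $y_j$. By~\eqref{eq:dsimple}, $1$ is therefore a $\kappa$-vector for every $N$, with $\kappa_k(\varphi)=E_k[D_k\varphi]$.

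It follows that $\hbar^2K\cdot1=[U,U']\cdot1=0$ in $M$. Since $M$ has no $\hbar$-torsion, $\sum_IP_I(\hbar,\kappa)\,C_I\cdot1=0$. Modulo $\hbar$, the operator $C_{k,a,n}$ is the scalar $\bar C_{k,a,n}=E_k[D_k(x-a)^{-n}]$. Suppose that some $P_I$ is non-zero, and take the lowest power of $\hbar$ that occurs in any of them. Its coefficient gives a non-zero polynomial in $\kappa$ and finitely many $\bar C_{k,a,n}$ that vanishes for all choices of the $y_j$. We show that this is impossible.

The coefficient of $x^{-1}$ at $\infty$ is the sum of the residues at the points of $\Pi$. Hence $\kappa_k$ records the principal parts of $D_kE_k$ at these points. Also, $\bar C_{k,a,n}$ is the coefficient of $(x-a)^{n-1}$ in $D_kE_k$, plus a linear function of $\kappa_k$. So it is enough to show that the jets of any fixed order of the functions $(x-a)^{d_{k+1}(a)}E_k$, at all $a\in\Pi$, fill a Zariski dense set.

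The jets of $Y_j=(x-a)^{\sigma_j(a)}y_j$ at the points of $\Pi$ can be prescribed independently. The functions $(x-a)^{d_{k+1}(a)}E_k$ are polynomials in the $Y_j$ and $x-a$. By~\eqref{eq:vdm}, their Jacobian with respect to the $Y_j$ is
$$
\pm\prod_{j<l}\big(Y_j-(x-a)^{\sigma_j(a)-\sigma_l(a)}Y_l\big).
$$
This does not vanish at $x=a$ if the numbers $Y_j(a)$ are non-zero and distinct. At such a point the induced map on jets has invertible differential, so its image is dense. This contradiction proves the proposition.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{thm:3}, part {\rm(iii)}]
Given series $\Phi_m({\bf t})$, $m\geq0$, we construct a solution of~\eqref{eq:system} with $\Psi|_{{\bf s}=0}=\sum_m\hbar^m\Phi_m$. Start with $\Psi=\Phi_0({\bf t})$, which satisfies $H_\alpha\Psi=O(\hbar)$.

Suppose that $N\geq1$ and $H_\alpha\Psi=\hbar^N\varrho_\alpha+O(\hbar^{N+1})$ for all $\alpha$, with $\varrho_\alpha\in\C[[{\bf s},{\bf t}]]$. The W-constraints are linear combinations of the $\hbar H_\alpha$, so they annihilate $\Psi$ modulo $\hbar^{N+1}$. By Proposition~\ref{prop:int},
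$$
[H_\alpha,H_{\alpha'}]\Psi=\hbar^{-2}[\hbar H_\alpha,\hbar H_{\alpha'}]\Psi\equiv0\pmod{\hbar^{N+1}}.
$$
The coefficient of $\hbar^N$ gives $\pd\varrho_{\alpha'}/\pd s_\alpha=\pd\varrho_\alpha/\pd s_{\alpha'}$. By the formal Poincar\'e lemma, there is a series $\Psi_N$ with $\pd\Psi_N/\pd s_\alpha=-\varrho_\alpha$ for all $\alpha$ and $\Psi_N|_{{\bf s}=0}=\Phi_N$. Replacing $\Psi$ by $\Psi+\hbar^N\Psi_N$ completes the induction step. So $\cS\to\cF_G$ is surjective, and it is injective by (i).

If $\delta>0$, let $\Phi_0$ be a linear form in ${\bf t}$ outside the span of the $\widehat u_a$. By~\eqref{eq:lead}, the resulting solution is not of the form $Z_\Theta$. Together with (ii), this proves the last assertion.
\end{proof}

\section{Examples}\label{sec:ex}
Each curve below has a single boundary, so we drop the index $i$. As a gap set one can take the positive integers that do not occur as pole orders of elements of $R$.

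\subsection{Deformed $r$-Bessel curve}
Let $\Sigma=\mathbb P^1$, $x=-z^r+\epsilon z$ and $y=c/z$, where $r\geq2$, $\epsilon\neq0$ and $c=\sqrt{-r}$. The pole of $y$ is a non-critical point over $x=0$, so $D_k=x$ for $k\geq2$. The equation of the curve is $y^r-\epsilon c\,x^{-1}y^{r-1}+c^rx^{-1}=0$. Theorem~\ref{thm:1} thus says that
$$
\big(W^1(x)-\epsilon c/x\big)Z\qquad\text{and}\qquad xW^k(x)Z\quad(2\leq k\leq r)
$$
contain no negative powers of $x$. The function $y$ is injective, so $\delta=0$ by Lemma~\ref{lem:R}, and these equations determine $Z$ up to a factor in $\C[[\hbar]]$. The Virasoro constraints for this curve are in~\cite{GZ25}; compare also the W-constraints for negative $r$-spin theory in~\cite{CGG22}.

\subsection{Smooth curves of positive genus}
For the Weierstrass curve $y^2=4x^3-g_2x-g_3$ we have $\fg=1$, $\delta=0$ and $G=\{1\}$. Every solution of the W-constraints is $Z_\Theta$ for a unique series $\Theta$ in one variable. Its restriction to the $p_1$-axis can be chosen freely and determines it.

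The curve $y^3=x^4-1$ has four critical points with $r_\beta=3$, so it lies outside the scope of~\cite{GZ25}. Here $D_k=1$, $\fg=3$, $\delta=0$ and $G=\{1,2,5\}$. The constraints say that $W^k(x)Z$ has no negative powers of $x$ for $k=1,2,3$. Their solutions are exactly the series $Z_\Theta$ with $\Theta$ a series in three variables.

\subsection{A nodal curve}
Let $\Sigma=\mathbb P^1$, $x=z^2$ and $y=z^3-z$. The plane curve $y^2=x(x-1)^2$ has one node, so $\fg=0$, $\delta=1$ and $G=\{1\}$. The recursion produces the single series $Z$. By Theorem~\ref{thm:3}(iii), however, the solutions of the W-constraints depend on an arbitrary series in $p_1$. This agrees with the count for the Kontsevich model in~\cite{AMMP09}.

\begin{thebibliography}{BBCCN24}

\bibitem[AMM05]{AMM05} A. Alexandrov, A. Mironov, A. Morozov, \emph{Solving Virasoro constraints in matrix models}, Fortschr. Phys. 53 (2005); arXiv:hep-th/0412205.

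\bibitem[AMMP09]{AMMP09} A. Alexandrov, A. Mironov, A. Morozov, P. Putrov, \emph{Partition functions of matrix models as the first special functions of string theory. II. Kontsevich model}, arXiv:0811.2825.

\bibitem[AM17]{AM17} T. Arakawa, A. Molev, \emph{Explicit generators in rectangular affine W-algebras of type A}, Lett. Math. Phys. 107 (2017).

\bibitem[BM13]{BM13} B. Bakalov, T. Milanov, \emph{W-constraints for the total descendant potential of a simple singularity}, Compos. Math. 149 (2013).

\bibitem[BBCCN24]{BBCCN24} G. Borot, V. Bouchard, N. K. Chidambaram, T. Creutzig, D. Noshchenko, \emph{Higher Airy structures, W algebras and topological recursion}, Mem. Amer. Math. Soc. 296 (2024).

\bibitem[BBCKS23]{BBCKS23} G. Borot, V. Bouchard, N. K. Chidambaram, R. Kramer, S. Shadrin, \emph{Taking limits in topological recursion}, arXiv:2309.01654.

\bibitem[BBD26]{BBD26} G. Borot, V. Bouchard, S. S. Datta, \emph{Partial Airy ideals and coloured blobbed topological recursion}, arXiv:2610.33232.

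\bibitem[BCU24]{BCU24} G. Borot, N. K. Chidambaram, G. Umer, \emph{Whittaker vectors at finite energy scale, topological recursion and Hurwitz numbers}, arXiv:2403.16938.

\bibitem[BEO15]{BEO15} G. Borot, B. Eynard, N. Orantin, \emph{Abstract loop equations, topological recursion, and applications}, Commun. Number Theory Phys. 9 (2015); arXiv:1303.5808.

\bibitem[BKS24]{BKS24} G. Borot, R. Kramer, Y. Sch\"uler, \emph{Higher Airy structures and topological recursion for singular spectral curves}, arXiv:2010.03512.

\bibitem[BE13]{BE13} V. Bouchard, B. Eynard, \emph{Think globally, compute locally}, JHEP (2013); arXiv:1211.2302.

\bibitem[BE17]{BE17} V. Bouchard, B. Eynard, \emph{Reconstructing WKB from topological recursion}, J. \'Ec. polytech. Math. 4 (2017); arXiv:1606.04498.

\bibitem[CGG22]{CGG22} N. K. Chidambaram, E. Garcia-Failde, A. Giacchetto, \emph{Relations on $\overline{\mathcal M}_{g,n}$ and the negative $r$-spin Witten conjecture}, arXiv:2205.15621.

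\bibitem[EGMO24]{EGMO24} B. Eynard, E. Garcia-Failde, O. Marchal, N. Orantin, \emph{Quantization of classical spectral curves via topological recursion}, Comm. Math. Phys. 405 (2024); arXiv:2106.04339.

\bibitem[EM11]{EM11} B. Eynard, M. Mari\~no, \emph{A holomorphic and background independent partition function for matrix models and topological strings}, J. Geom. Phys. 61 (2011).

\bibitem[EO07]{EO07} B. Eynard, N. Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. 1 (2007).

\bibitem[FKRW95]{FKRW95} E. Frenkel, V. Kac, A. Radul, W. Wang, \emph{$W_{1+\infty}$ and $W(\mathfrak{gl}_N)$ with central charge $N$}, Comm. Math. Phys. 170 (1995).

\bibitem[GT12]{GT12} D. Gaiotto, J. Teschner, \emph{Irregular singularities in Liouville theory and Argyres--Douglas type gauge theories}, JHEP (2012).

\bibitem[GJZ23]{GJZ23} S. Guo, C. Ji, Q. Zhang, \emph{A generalization of the Witten conjecture through spectral curve}, preprint (2023).

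\bibitem[GZ25]{GZ25} S. Guo, Q. Zhang, \emph{Virasoro constraints for topological recursion}, arXiv:2507.20151.

\bibitem[KZ15]{KZ15} M. Kazarian, P. Zograf, \emph{Virasoro constraints and topological recursion for Grothendieck's dessin counting}, Lett. Math. Phys. 105 (2015).

\bibitem[KS18]{KS18} M. Kontsevich, Y. Soibelman, \emph{Airy structures and symplectic geometry of topological recursion}, Proc. Sympos. Pure Math. 100 (2018).

\bibitem[Mil16]{Mil16} T. Milanov, \emph{W-algebra constraints and topological recursion for $A_N$-singularity}, Internat. J. Math. 27 (2016).

\bibitem[Zhou13]{Zhou13} J. Zhou, \emph{Topological recursions of Eynard--Orantin type for intersection numbers on moduli spaces of curves}, Lett. Math. Phys. 103 (2013).

\end{thebibliography}
\end{document}
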